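\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\SG}{\mathrm{SG}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fo}{\mathcal{F}_0}
\newcommand{\nm}[1]{\|{#1}\|}
\DeclareMathOperator{\trace}{Trace}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{deft}{Definition}

\begin{document}
\title{Inverse spectral theorems on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic continuous or $L^p$ potential on the Sierpi\'nski gasket ($\SG$) is determined by the Dirichlet spectrum of its Schr\"odinger operator, among all integrable potentials and up to the six symmetries of $\SG$. We also prove that no continuous potential admits a nonconstant $C^1$ isospectral deformation. Both statements are false on an interval.
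\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $[f]$ denote multiplication by a real function $f$, and let $\lambda_1(f)\le\lambda_2(f)\le\dotsb$ be the eigenvalues of the Schr\"odinger operator $-\Delta+[f]$ on a compact space. The inverse spectral problem asks whether the relations
\begin{equation}\label{iso}
\lambda_n(f)=\lambda_n(g),\qquad n\ge1,
\end{equation}
force $g$ to be the image of $f$ under a symmetry of the space.

On an interval they do not. The uniqueness theorem of Borg \cite{Borg} requires two spectra, and the potentials having the same Dirichlet spectrum as a given $f\in L^2$ form an unbounded manifold of infinite dimension \cite{PT}. In higher dimensions one spectrum carries more information. Guillemin and Kazhdan \cite{GK} proved uniqueness on negatively curved surfaces with simple length spectrum. For flat tori see \cite{ERT}, and for compactness of isospectral sets see \cite{Br}.

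When the Laplacian has eigenvalues of high multiplicity, the problem is approached through Szeg\"o limit theorems. The potential splits each eigenvalue into a cluster, which is governed by the compression $P_j[f]P_j$ of $[f]$ to the eigenspace. On the sphere, the limiting distribution of the clusters is that of the averages of $f$ over great circles \cite{Gu78, We, Wi}. The use of these ``band invariants'' to recover $f$ is a program of Guillemin \cite{Gu81}. In the related semiclassical setting, generic uniqueness has been proved within classes of analytic potentials having reflection symmetries \cite{GUW, Wei}.

The first step of this program has been carried out on the Sierpi\'nski gasket ($\SG$), where high multiplicities come from localized eigenfunctions \cite{BK}. For positive continuous $f$, continuous $F$, and suitable eigenspaces of dimension $d_j\to\infty$, Okoudjou, Rogers and Strichartz \cite{ORS} proved that
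\begin{equation}\label{ors}
\lim_{j\to\infty}\tfrac1{d_j}\trace F(P_j[f]P_j)=\int_{\SG}F(f)\,d\mu .
\end{equation}
The corresponding limit for eigenvalue clusters is due to Okoudjou and Strichartz \cite{OS}, and both results were extended to pseudodifferential operators in \cite{IOR}. It follows that the spectrum determines the distribution function of a continuous potential. This says nothing about where the potential takes its values, and we know of no earlier uniqueness or rigidity theorem for nonconstant potentials on $\SG$.

Here we prove such theorems. With Dirichlet boundary conditions, the results are as follows.
\begin{itemize}
\item For all $f$ in a dense $G_\delta$ subset of $C(\SG)$, or of $L^p(\SG)$ with $1\le p<\infty$, the only $g\in L^1(\SG)$ satisfying \eqref{iso} are the images of $f$ under the six symmetries of $\SG$ (Theorem~\ref{generic}). The same holds for an explicit class of simple functions (Theorem~\ref{simple}).
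\item Every $C^1$ path of isospectral potentials in $C(\SG)$ is constant. More generally, if the eigenvalues are nondecreasing along a $C^1$ path, then so is the potential at every point (Theorem~\ref{rigid}).
\item In a finite-dimensional space of continuous potentials, every isospectral class is finite. If the space separates points, then almost every one of its elements is determined within it up to symmetry (Theorem~\ref{finite}).
\end{itemize}
None of these results needs the whole spectrum. Any infinite family of the clusters defined in Section~\ref{clusters} suffices, however sparse it is.

Uniqueness comes from information that is lost in the limit \eqref{ors}. For a simple function, all but a bounded number of the eigenvalues in a cluster belong to localized eigenfunctions. An isoperimetric argument shows that only a simple function can reproduce these eigenvalues, and the remaining ones reveal which values are taken on adjacent cells. Rigidity comes from the inequality $3<5$. A cluster has about $3^j$ eigenvalues, while we can assign eigenvalues to individual cells with an error $O(5^{-j})$.

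Section~\ref{anasg} contains the facts about $\SG$ and its Laplacian that we use. In Section~\ref{clusters} we extend the Szeg\"o theorem for clusters to integrable potentials and deduce that isospectral sets are compact. Section~\ref{unique} treats uniqueness, first for simple functions and then for generic ones. Section~\ref{deform} treats deformations.

\section{Analysis on the Sierpi\'nski gasket}\label{anasg}

\subsection{Basic notions}
Our references for this material are \cite{Ki01, Str}. Functions are real-valued, and $c$ denotes a positive constant that may change from line to line but never depends on the index $j$.

Let $V_0=\{q_1,q_2,q_3\}$ be the vertex set of a unit equilateral triangle and let $F_i(x)=\frac12(x+q_i)$. Then $\SG$ is the attractor of $F_1,F_2,F_3$, and we write $D_3$ for its group of six symmetries. For a word $\omega$ of length $m$, the set $C=F_\omega(\SG)$ is an $m$-cell, and its set of corners is $\partial C=F_\omega(V_0)$. The three $(m+1)$-cells in $C$ are its children, and they are siblings of one another. The corners of all $m$-cells form the vertex set $V_m$ of a graph $\Gamma_m$, in which two vertices are joined if they lie in a common $m$-cell. Each point of $V_m\setminus V_0$ lies in exactly two $m$-cells, and distinct $m$-cells meet in at most one point. The probability measure $\mu$ gives mass $3^{-m}$ to every $m$-cell.

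The standard energy $\E$ has a domain consisting of continuous functions, and it satisfies
\[
\E(u)=(\tfrac53)^m\sum_{|\omega|=m}\E(u\circ F_\omega),\qquad (\max u-\min u)^2\le c\,\E(u).
\]
Let $\Fo$ be the space of functions of finite energy that vanish on $V_0$. These two properties show that $\{u\in\Fo:\E(u)\le1\}$ is relatively compact in $C(\SG)$. Applied on each $j$-cell, they also give
\begin{equation}\label{sob}
\nm{u}_\infty^2\le c\,3^j\bigl(\nm{u}_2^2+5^{-j}\E(u)\bigr),\qquad j\ge0 .
\end{equation}

\subsection{Simple sets}
A set is \emph{simple} if it is a finite union of cells. A function is \emph{simple of level $N$} if it is constant on each $N$-cell. In both notions we ignore null sets. If $A$ is a union of $m$-cells, let $b(A)$ be the number of points of $V_m$ that lie in exactly one of these cells. This number does not depend on the choice of $m$, and it will serve as the perimeter of $A$.

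\begin{lemma}\label{perim}
\textup{(a)} If $A$ is simple and nonempty, then $b(A)\ge3$, with equality only if $A$ is a cell.

\textup{(b)} If the sets $A_n$ are simple, $b(A_n)$ is bounded and $\mu(A_n\triangle A)\to0$, then $A$ is simple.
\end{lemma}

\begin{proof}
(a) We use induction on $m$, the case $m=0$ being clear. Let $A_i$ be the union of those $m$-cells of $A$ that lie in $F_i(\SG)$. By scaling, the induction hypothesis applies to each nonempty $A_i$, so we are done if there is only one. In general $b(A)=\sum_i b(A_i)-2r$, where $r$ is the number of points shared by two of the $A_i$. If two of the sets are nonempty, then $b(A)\ge6-2=4$. If all three are, then $b(A)\ge9-6=3$. Equality here requires each $A_i$ to be a cell containing two corners of $F_i(\SG)$, and then $A=\SG$.

(b) Let $S$ be a simple set other than $\emptyset$ and $\SG$, and let $m\ge1$ be minimal such that $S$ is a union of $m$-cells. Then some $m$-cell $C$ differs from both of its siblings as regards inclusion in $S$. Replacing $S$ by $S\triangle C$ removes two corners of $C$ from the count $b(S)$ and adds at most one. By induction, every simple set $S$ is the symmetric difference of at most $b(S)$ cells.

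Write each $A_n$ in this form. Pass to a subsequence along which the number of cells is fixed, and each cell either is independent of $n$ or has measure tending to zero. Then $A$ is the symmetric difference of the cells of the first kind.
\end{proof}

The next lemma is the known description of the automorphisms of the Hanoi graphs \cite{HKMP}. We include its short proof.

\begin{lemma}\label{auto}
Let $\pi$ be a permutation of the $N$-cells such that $\pi(C)$ meets $\pi(C')$ if and only if $C$ meets $C'$. Then $\pi$ is induced by an element of $D_3$.
\end{lemma}

\begin{proof}
This is clear for $N\le1$, so let $N\ge2$. An $N$-cell meets at most one $N$-cell with a different parent. Hence three distinct $N$-cells meet pairwise if and only if they are siblings, and $\pi$ induces a permutation of the $(N-1)$-cells with the same property. By induction we may compose with a symmetry and assume that this permutation is the identity. If $D$ and $D'$ are distinct $(N-1)$-cells that meet, then only one child of $D$ meets a child of $D'$, so $\pi$ fixes that child. At least two children of each $D$ arise in this way, and therefore all three are fixed.
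\end{proof}

\subsection{The Laplacian and its isolated eigenvalues}
The Dirichlet Laplacian $-\Delta$ is the operator on $L^2(\mu)$ associated with $(\E,\Fo)$. Its spectrum is described by spectral decimation \cite{FS}, \cite[Chapter~3]{Str}, which we now state. For $x\in V_m\setminus V_0$ let $\Delta_mu(x)$ be the sum of $u(y)-u(x)$ over the four neighbors $y$ of $x$ in $\Gamma_m$, and put $\phi_\pm(\gamma)=\frac12(5\pm\sqrt{25-4\gamma})$.

Start with a Dirichlet eigenfunction $u$ of some $-\Delta_j$ with eigenvalue $\gamma_j\in\{2,5,6\}$. For $k>j$ choose $\gamma_k=\phi_\pm(\gamma_{k-1})$, using the plus sign finitely often and taking $\gamma_{j+1}=\phi_+(6)=3$ if $\gamma_j=6$. Extend $u$ from $V_{k-1}$ to $V_k$ by
\begin{equation}\label{ext}
u\Bigl(\frac{x+y}2\Bigr)=\frac{(4-\gamma_k)(u(x)+u(y))+2u(z)}{(2-\gamma_k)(5-\gamma_k)},
\end{equation}
where $x,y,z$ are the corners of a $(k-1)$-cell. The result extends continuously to an eigenfunction of $-\Delta$ with eigenvalue $\frac32\lim5^k\gamma_k$, and these eigenfunctions span every eigenspace.

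Set $\psi(\gamma)=\frac32\lim_n5^n\phi_-^n(\gamma)$ for $\gamma\in[0,5]$. For $j\ge2$ let $\Lambda_j=5^{j+1}\psi(3)$, which is the lowest $6$-series eigenvalue with generation of birth $j$. Denote its eigenspace by $E_j$ and the orthogonal projection onto $E_j$ by $P_j$. Parts (a) and (b) below are standard.

\begin{prop}\label{eig}
\textup{(a)} There is $\kappa\in(0,1)$ such that $|\lambda-\Lambda_j|\ge\kappa(\lambda+\Lambda_j)$ for all $j$ and all eigenvalues $\lambda\ne\Lambda_j$ of $-\Delta$.

\textup{(b)} Restriction to $V_j$ identifies $E_j$ with the functions that vanish on $V_0$ and have sum zero over the corners of each $j$-cell. The values on $V_{j-1}\setminus V_0$ may be prescribed freely and determine the function, so $d_j:=\dim E_j=\frac12(3^j-3)$. There are linearly independent functions $\varphi_1,\varphi_2,\varphi_3$, not depending on $j$ and permuted by $D_3$, such that
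\begin{equation}\label{fem}
u\circ F_\omega=\sum_{i=1}^3u(F_\omega q_i)\,\varphi_i,\qquad u\in E_j,\quad |\omega|=j-1 .
\end{equation}

\textup{(c)} If $u\in E_j$ vanishes on a subset of positive measure of a $j$-cell, then it vanishes on that cell.
\end{prop}

\begin{proof}
(a) Consider the last index $l$ at which the sequence $\gamma_k$ either starts or uses the plus sign. The eigenvalue equals $5^l\psi(\gamma_l)$, and
\[
\gamma_l\in\{2,3\}\cup[\phi_+(5),5],\qquad \phi_+(5)>3 .
\]
The function $\psi$ is strictly increasing because $\phi_-'\ge\frac15$, and $\psi(5)=5\psi(\phi_-(5))<5\psi(2)$. This proves (a). It also shows that $\Lambda_j$ arises only from $l=j+1$ and $\gamma_j=6$.

(b) If $u$ vanishes on $V_0$, then
\[
\sum_{x\in V_j\setminus V_0}u(x)\,(6u+\Delta_ju)(x)=\sum_{|\omega|=j}\Bigl(\sum_{i=1}^3u(F_\omega q_i)\Bigr)^2 ,
\]
which identifies the $6$-eigenspace of $-\Delta_j$. In a $(j-1)$-cell with corners $x,y,z$, the three sums vanish exactly when $u(\frac{x+y}2)=\frac12(u(z)-u(x)-u(y))$, and likewise at the other two midpoints. Together with \eqref{ext}, this gives the remaining assertions.

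(c) Suppose that $u$ is not identically zero on the $j$-cell $C$, so that $u|_{\partial C}\ne0$. For $k>j$ we have $\gamma_k=3$ or $0<\gamma_k<1$. The map given by \eqref{ext} from the corner values of a cell to those of a child has determinant
\[
\pm\frac{(4-\gamma_k)^2-4}{(2-\gamma_k)^2(5-\gamma_k)^2}\ne0 .
\]
Thus $u|_{\partial C'}\neq0$ for every $m$-cell $C'=F_\omega(\SG)\subset C$.

Let $v=u\circ F_\omega$, and let $h\ne0$ be the harmonic function equal to $v$ on $V_0$. We have $-\Delta v=5^{-m}\Lambda_jv$ and the Green function is bounded, so $\nm{v-h}_\infty\le\frac14\nm h_\infty$ once $m$ is large. Choose $i$ with $|h(q_i)|=\nm h_\infty$. The oscillation of a harmonic function on a child is at most $\frac35$ of its oscillation on the parent. Therefore $|h|\ge\frac7{25}\nm h_\infty$ on $F_i^2(\SG)$, and $v$ has no zero there. So for all large $m$, every $m$-cell in $C$ contains an $(m+2)$-cell on which $u$ has no zero. The zero set of $u$ in $C$ then has measure at most $(8/9)^n$ for every $n$.
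\end{proof}

By \eqref{fem}, for $u\in E_j$ and every $(j-1)$-cell $D$,
\begin{equation}\label{normeq}
c^{-1}3^{-j}\sum_{x\in\partial D}u(x)^2\le\int_Du^2\,d\mu\le c\,3^{-j}\sum_{x\in\partial D}u(x)^2 .
\end{equation}
For a measurable set $A$, let $E_j(A)$ consist of those $u\in E_j$ that vanish almost everywhere outside $A$. If $C$ is an $N$-cell and $j>N$, the elements of $E_j(C)$ correspond to arbitrary values on $V_{j-1}\cap(C\setminus\partial C)$. Hence
\begin{equation}\label{dimloc}
\dim E_j(C)=\tfrac12\bigl(3^j\mu(C)-3\bigr).
\end{equation}

\section{Szeg\"o limit theorem on $\SG$ for eigenvalue clusters}\label{clusters}

For $f\in L^1(\mu)$, inequality \eqref{sob} shows that the form $\E(u)+\int fu^2\,d\mu$ is closed and bounded below on $\Fo$. It defines the operator $-\Delta+[f]$, which has compact resolvent and eigenvalues $\lambda_n(f)$. Let $n_j$ be the number of eigenvalues of $-\Delta$ below $\Lambda_j$, counted with multiplicity. The \emph{$j$th cluster} of $f$ consists of the numbers
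\[
\nu^{(j)}_k(f)=\lambda_{n_j+k}(f)-\Lambda_j,\qquad1\le k\le d_j .
\]
Adding a constant to $f$ adds the same constant to each of them.

\begin{deft}
Fix an arbitrary infinite set $J$ of integers $j\ge2$. For $f,g\in L^1$, write $f\sim g$ if $\nu_k^{(j)}(f)=\nu_k^{(j)}(g)$ for all $j\in J$ and $1\le k\le d_j$.
\end{deft}

Condition \eqref{iso} implies $f\sim g$, and we will use only this weaker relation.

\subsection{The case of integrable functions}
Let $\sigma_k^{(j)}(f)$ be the eigenvalues, in increasing order, of $P_j[f]P_j$, that is, of the form $\int fu^2\,d\mu$ on $E_j$. For a cell $C$, let $\sigma_k^{(j)}(f;C)$ be the eigenvalues of the same form on $E_j(C)$. All of these are monotone in $f$. The first lemma is a version of \eqref{ors}, and its proof follows \cite{ORS}.

\begin{lemma}\label{szego}
If $f\in L^1$, $C$ is a cell, and $F$ is bounded and Lipschitz, then
\[
\lim_{j\to\infty}\tfrac1{d_j}\sum_kF\bigl(\sigma_k^{(j)}(f;C)\bigr)=\int_CF(f)\,d\mu .
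\]
\end{lemma}

\begin{proof}
Suppose that $f$ is simple, of a level $N$ at least that of $C$. Then $[f]$ acts as a scalar on $E_j(C')$ for each $N$-cell $C'\subset C$. The sum of these spaces has bounded codimension in $E_j(C)$, so the assertion follows from \eqref{dimloc}.

By \eqref{sob} we have $\nm u_\infty^2\le c3^j\nm u_2^2$ on $E_j$, so $\sum_ku_k^2\le c3^j$ for an orthonormal basis $\{u_k\}$ of $E_j(C)$. For $f,g\in L^1$, the $k$th eigenvalues for $f$ and $g$ both lie between those for $\min(f,g)$ and $\max(f,g)$. Consequently
\[
\sum_k\bigl|\sigma_k^{(j)}(f;C)-\sigma_k^{(j)}(g;C)\bigr|\le\sum_k\int|f-g|\,u_k^2\,d\mu\le c\,d_j\nm{f-g}_1 .
\]
The general case follows because simple functions are dense in $L^1$.
\end{proof}

We next compare the cluster with the compression. It will be important in Section~\ref{unique} that the error is expressed by a multiple of $|f|$, which vanishes wherever $f$ does.

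\begin{lemma}\label{compare}
There is $c_0>0$ such that, if $0<\epsilon\le1$ and $\min(\nm f_\infty,3^j\nm f_1)\le c_0\epsilon5^j$, then
\[
\sigma_k^{(j)}(f-\epsilon|f|)\le\nu_k^{(j)}(f)\le\sigma_k^{(j)}(f+\epsilon|f|),\qquad1\le k\le d_j .
\]
\end{lemma}

\begin{proof}
Put $\eta=\kappa/4$. By \eqref{sob} we can choose $c_0$ so that the hypothesis implies
\begin{equation}\label{formbd}
\int|f|v^2\,d\mu\le\tfrac12\epsilon\eta\bigl(\E(v)+\Lambda_j\nm v_2^2\bigr),\qquad v\in\Fo .
\end{equation}
Write $u\in\Fo$ as $p+v$ with $p=P_ju$. Then $\E(u)=\Lambda_j\nm p_2^2+\E(v)$ and $|u^2-p^2|\le\epsilon p^2+2\epsilon^{-1}v^2$. Thus $\E(u)+\int fu^2\,d\mu$ lies between the two forms
\[
\Lambda_j\nm p_2^2+\int(f\pm\epsilon|f|)p^2\,d\mu+\E(v)\pm\eta\bigl(\E(v)+\Lambda_j\nm v_2^2\bigr).
\]
These forms split along $E_j\oplus E_j^\perp$. Their eigenvalues on $E_j$ are $\Lambda_j+\sigma_k^{(j)}(f\pm\epsilon|f|)$, and by \eqref{formbd} these lie within $2\eta\Lambda_j$ of $\Lambda_j$. Their eigenvalues on $E_j^\perp$ are $\lambda\pm\eta(\lambda+\Lambda_j)$, where $\lambda\ne\Lambda_j$ runs over the eigenvalues of $-\Delta$. By Proposition~\ref{eig}(a), each of these lies on the same side of $\Lambda_j$ as $\lambda$, at distance at least $3\eta\Lambda_j$. So the eigenvalues from $E_j$ occupy positions $n_j+1,\dots,n_j+d_j$, and the min-max principle completes the proof.
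\end{proof}

For bounded $f\ne0$ we may take $\epsilon=c_0^{-1}5^{-j}\nm f_\infty$. We obtain
\begin{equation}\label{close}
\bigl|\nu_k^{(j)}(f)-\sigma_k^{(j)}(f)\bigr|\le c_0^{-1}5^{-j}\nm f_\infty^2\qquad\text{if }\nm f_\infty\le c_05^j .
\end{equation}
The following theorem extends the result of \cite{OS} from continuous to integrable potentials.

\begin{thm}\label{distribution}
If $f\in L^1$ and $F$ is bounded and continuous, then
\[
\lim_{j\to\infty}\tfrac1{d_j}\sum_{k=1}^{d_j}F\bigl(\nu_k^{(j)}(f)\bigr)=\int_{\SG}F(f)\,d\mu .
\]
In particular, if $f\sim g$, then $f$ and $g$ have the same distribution.
\end{thm}

\begin{proof}
This is a statement about weak convergence of probability measures on $\R$, so we may assume that $F$ is also nondecreasing and Lipschitz. For fixed $\epsilon$, Lemma~\ref{compare} applies when $j$ is large. By Lemma~\ref{szego}, all limit points of the averages lie between $\int F(f-\epsilon|f|)\,d\mu$ and $\int F(f+\epsilon|f|)\,d\mu$. Now let $\epsilon\to0$.
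\end{proof}

\subsection{Compactness of isospectral sets}

\begin{thm}\label{compact}
Suppose that $f_n\to f$ in $L^1$ and $g_n\sim f_n$. Then a subsequence of $\{g_n\}$ converges in $L^1$ to some $g\sim f$. In particular, $\{g:g\sim f\}$ is compact in $L^1$.
\end{thm}

\begin{proof}
By Theorem~\ref{distribution} the $g_n$ are uniformly integrable. By the Dunford--Pettis theorem we may assume that they converge weakly in $L^1$ to some $g$. The set $\{u^2:u\in\Fo,\ \E(u)\le1\}$ is relatively compact in $C(\SG)$, so
\[
\Bigl|\int(g_n-g)u^2\,d\mu\Bigr|\le\delta_n\E(u)\quad\text{for }u\in\Fo,\qquad\text{where }\delta_n\to0 .
\]
Also $\E(u)\le2(\E(u)+\int gu^2\,d\mu)+c\nm u_2^2$ by \eqref{sob}. The min-max principle now gives $\lambda_m(g_n)\to\lambda_m(g)$ for each $m$. Likewise $\lambda_m(f_n)\to\lambda_m(f)$, and therefore $g\sim f$.

We pass to strong convergence by the usual strict convexity argument; see \cite{Vi}. Let $\Psi(y)=\sqrt{1+y^2}$. Theorem~\ref{distribution} gives
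\[
\int\Psi(g_n)\,d\mu=\int\Psi(f_n)\,d\mu\longrightarrow\int\Psi(f)\,d\mu=\int\Psi(g)\,d\mu .
\]
Since $\Psi'$ is bounded, the nonnegative functions $\Psi(g_n)-\Psi(g)-\Psi'(g)(g_n-g)$ have integrals tending to zero. Along a subsequence they tend to zero almost everywhere, and strict convexity forces $g_n\to g$ almost everywhere. Uniform integrability then gives convergence in $L^1$.
\end{proof}

\section{Uniqueness theorems on $\SG$}\label{unique}

We say that $f\in L^1$ is \emph{spectrally determined} if every $g\in L^1$ with $g\sim f$ equals $f\circ s$ almost everywhere for some $s\in D_3$.

\subsection{The case of simple functions}
Let $f$ be simple and let $x\in V_m\setminus V_0$, where $m$ is at least the level of $f$. Write $\bar f(x)$ for the mean of the values of $f$ on the two $m$-cells containing $x$. This does not depend on $m$. We first locate every eigenvalue in the cluster of $f$.

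\begin{lemma}\label{junction}
Let $f$ be simple, and let $\beta_1^{(j)}\le\dots\le\beta_{d_j}^{(j)}$ be the numbers $\bar f(x)$, $x\in V_{j-1}\setminus V_0$, listed with repetition. Then
\[
\lim_{j\to\infty}\max_k\bigl|\nu_k^{(j)}(f)-\beta_k^{(j)}\bigr|=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{close} we may replace $\nu_k^{(j)}$ by $\sigma_k^{(j)}$. Let $f$ have the value $a_C$ on each $N$-cell $C$, and let $j>N$. On $E_j(C)$ the operator $P_j[f]P_j$ is multiplication by $a_C$. These eigenvalues account for the points of $V_{j-1}\setminus V_N$.

The remaining eigenvalues come from the orthogonal complement $W_j$ of $\bigoplus_CE_j(C)$ in $E_j$. Restriction identifies $W_j$ with the space of functions on $V_N$ that vanish on $V_0$. On each $N$-cell $C$, an element of $W_j$ has the least $L^2(C)$ norm among the elements of $E_j$ with the same values on $\partial C$. We compute this norm one level at a time.

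For $x\in\R^3$ put
\[
Q_\tau(x)=|x|^2+2\tau(x_1x_2+x_2x_3+x_3x_1).
\]
This form has eigenvalue $1+2\tau$ on constant vectors and $1-\tau$ on their orthogonal complement. By \eqref{fem} and symmetry, the integral of $u^2$ over a $(j-1)$-cell is a fixed positive multiple of $Q_{\tau_0}$ evaluated at the corner values, where $\tau_0\in(-\frac12,1)$ is independent of $j$.

Consider a cell with values $x_i$ at its corners and $y_i$ at the opposite midpoints. The sum of $Q_\tau$ over its children is
\[
|x|^2+2|y|^2+2\tau\sum_{i<l}y_iy_l+2\tau\sum_{i\ne l}x_iy_l .
\]
Minimizing over $y$ gives a form in $x$ whose eigenvalues on the constants and on their complement are, respectively,
\[
1-\frac{2\tau^2}{1+\tau}=\frac{(1-\tau)(1+2\tau)}{1+\tau},\qquad
1-\frac{\tau^2}{2-\tau}=\frac{(1-\tau)(2+\tau)}{2-\tau}.
\]
It is therefore a positive multiple of $Q_{\tau'}$, where $\tau'=-\tau^2/(2+3\tau)$. The map $\tau\mapsto\tau'$ sends $(-\frac12,1)$ into $(-\frac12,0]$, and $|\tau'|<|\tau|$ unless $\tau=0$. So the iterates $\tau_n$ of $\tau_0$ tend to zero.

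With $n=j-1-N$, the eigenvalues of $P_j[f]P_j$ on $W_j$ are those of the form $\sum_Ca_CQ_{\tau_n}(u|_{\partial C})$ relative to $\sum_CQ_{\tau_n}(u|_{\partial C})$. Both forms act on a fixed finite-dimensional space. As $j\to\infty$ they converge to $2\sum\bar f(x)u(x)^2$ and $2\sum u(x)^2$, where the sums are over $V_N\setminus V_0$. This proves the lemma.
\end{proof}

By \eqref{dimloc}, a simple set $A$ supports at least $\frac123^j\mu(A)-c$ independent eigenfunctions. The next lemma says that no other measurable set does.

\begin{lemma}\label{support}
Let $A$ be measurable, and suppose that $\dim E_j(A)\ge\frac123^j\mu(A)-c$ for infinitely many $j$. Then $A$ is simple.
\end{lemma}

\begin{proof}
Let $A_j$ be the union of the $j$-cells that are contained in $A$ up to a null set. By Proposition~\ref{eig}(c), $E_j(A)=E_j(A_j)$. This space is the direct sum of the spaces $E_j(S)$, where $S$ runs over the connected components of $A_j$.

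Suppose that $S$ consists of $n$ cells of level $j$. Exactly $\frac12(3n-b(S))$ points lie in two of these cells, and an element of $E_j(S)$ vanishes at all other points of $V_j$. By Proposition~\ref{eig}(b), its values satisfy one linear equation for each of the $n$ cells. In any linear relation among these equations, adjacent cells have opposite coefficients. Since $S$ is connected, the equations have rank at least $n-1$. Using $b(S)\ge3$, we find
\[
\dim E_j(S)\le\frac{3n-b(S)}2-(n-1)\le\frac n2-\frac{b(S)}6 .
\]
Summing over the components gives $\dim E_j(A)\le\frac123^j\mu(A_j)-\frac16b(A_j)$. Hence
\[
\tfrac123^j\mu(A\setminus A_j)+\tfrac16b(A_j)\le c
\]
for infinitely many $j$, and Lemma~\ref{perim}(b) applies.
\end{proof}

Let $f$ be simple of level $N$, with value $a_C$ on the $N$-cell $C$. We say that $f$ has \emph{distinct sums} if the numbers $a_C+a_{C'}$ are all different as $\{C,C'\}$ runs over the unordered pairs of $N$-cells, with $C=C'$ allowed. This condition excludes only finitely many hyperplanes in $\R^{3^N}$.

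\begin{thm}\label{simple}
Let $f$ be simple. Then every $g\in L^1$ with $g\sim f$ is simple. If $f$ has distinct sums, then $f$ is spectrally determined.
\end{thm}

\begin{proof}
Let $f$ have level $N$ and values $a_C$. By Theorem~\ref{distribution}, $g$ takes the same finitely many values as $f$, on sets of the same measures. We show that these sets are simple, working downward from the largest value. So let $a$ be one of the values, put $A=\{g=a\}$, and assume that the possibly empty set $B=\{g>a\}$ is simple.

The function $f-a-\frac12|f-a|$ is nonnegative on each $N$-cell $C$ with $a_C\ge a$. By \eqref{dimloc}, its compression to $E_j$ therefore has at least $\frac123^j\mu(A\cup B)-c$ nonnegative eigenvalues. For large $j\in J$, two applications of Lemma~\ref{compare} give
\begin{align*}
\sigma_k^{(j)}\bigl(f-a-\tfrac12|f-a|\bigr)&\le\nu_k^{(j)}(f)-a=\nu_k^{(j)}(g)-a\\
&\le\sigma_k^{(j)}\bigl(g-a+\tfrac12|g-a|\bigr).
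\end{align*}
Thus there is a subspace of $E_j$, of dimension at least $\frac123^j\mu(A\cup B)-c$, on which
\begin{equation}\label{nonneg}
\int\bigl(g-a+\tfrac12|g-a|\bigr)u^2\,d\mu\ge0 .
\end{equation}

Since $B$ is simple, it contains at most $\frac123^j\mu(B)+c$ points of $V_{j-1}$. Requiring $u$ to vanish at these points leaves a subspace of dimension at least $\frac123^j\mu(A)-c$, whose elements vanish on $B$ by \eqref{fem}. Outside $B$, the weight in \eqref{nonneg} is zero on $A$ and strictly negative elsewhere. Hence this subspace is contained in $E_j(A)$, and $A$ is simple by Lemma~\ref{support}. This proves that $g$ is simple.

Lemma~\ref{junction} now applies to both $f$ and $g$. The functions $\bar f$ and $\bar g$ take only finitely many values. So for large $j\in J$, they take each value the same number of times on $V_{j-1}\setminus V_0$.

Suppose that $f$ has distinct sums, and let $A_C$ be the finite union of cells on which $g=a_C$. For $C\ne C'$, the equality $\bar g(x)=\frac12(a_C+a_{C'})$ holds exactly when $x\in A_C\cap A_{C'}$. The same equality for $\bar f$ holds exactly when $x\in C\cap C'$. Therefore
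\begin{equation}\label{adjacent}
\#(A_C\cap A_{C'})=\#(C\cap C'),\qquad C\ne C' .
\end{equation}
Each point of $V_0$ lies in exactly one of the sets $A_C$. Summing over ordered pairs, we get
\[
\sum_Cb(A_C)=3+\sum_{C\ne C'}\#(A_C\cap A_{C'})=\sum_Cb(C)=3\cdot3^N .
\]
By Lemma~\ref{perim}(a), each of the $3^N$ sets $A_C$ is a cell. It is an $N$-cell because its measure is $3^{-N}$. By \eqref{adjacent} and Lemma~\ref{auto}, the permutation $C\mapsto A_C$ is induced by a symmetry of $\SG$.
\end{proof}

\begin{rem}
For a function with distinct sums the proof gives a reconstruction. The values of $f$ are the atoms of the limiting distribution of the clusters. Two different values are taken on adjacent cells exactly when their mean is a limit of cluster eigenvalues.
\end{rem}

\subsection{The case of generic functions}

\begin{thm}\label{generic}
Let $X$ be $C(\SG)$, or $L^p(\mu)$ with $1\le p<\infty$. The spectrally determined elements of $X$ form a dense $G_\delta$ subset of $X$. In particular, if $f$ belongs to this set and $g\in L^1$ has the same Dirichlet spectrum as $f$, then $g=f\circ s$ for some $s\in D_3$.
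\end{thm}

\begin{proof}
Let $U_n$ be the set of $f\in L^1$ such that
\[
\min_{s\in D_3}\nm{g-f\circ s}_1<\tfrac1n\qquad\text{for every }g\sim f .
\]
The spectrally determined potentials are exactly the elements of $\bigcap_nU_n$. By Theorem~\ref{compact}, the complement of $U_n$ is closed in $L^1$. Hence $U_n\cap X$ is open in $X$, and by Baire's theorem it remains to show that it is dense.

By Theorem~\ref{simple}, $U_n$ contains all simple functions with distinct sums, and these are dense in $L^p$. Now let $f\in C(\SG)$ and $\delta>0$. Choose a simple function $h$ with distinct sums such that $\nm{h-f}_\infty<\delta$. Then choose continuous functions $h_m$ with $\nm{h_m}_\infty\le\delta$ that converge to $h-f$ in $L^1$. Since $h\in U_n$ and $U_n$ is open in $L^1$, the continuous function $f+h_m$ belongs to $U_n$ for large $m$. Its uniform distance from $f$ is at most $\delta$.
\end{proof}

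\section{Isospectral deformations}\label{deform}

\subsection{The case of continuous functions}
We now turn to results that need no genericity assumption. The key point is that an eigenvalue of the compression to a cell is very close to the cluster, provided it stays away from the values of $f$ near the three corners of the cell.

\begin{lemma}\label{decouple}
Fix a cell $C$, an integer $N$ greater than its level, and $M,\delta>0$. There are $c$ and $j_0$ with the following property. Let $j\ge j_0$ and $\nm f_\infty\le M$, and let $\sigma$ be one of the numbers $\sigma_k^{(j)}(f;C)$. Suppose that on each of the three $N$-cells in $C$ that meet $\partial C$, either $f-\sigma\ge\delta$ throughout or $f-\sigma\le-\delta$ throughout. Then
\[
\min_k\bigl|\sigma-\nu_k^{(j)}(f)\bigr|\le c\,5^{-j} .
\]
\end{lemma}

\begin{proof}
Choose $u\in E_j(C)$ with $\nm u_2=1$ such that
\begin{equation}\label{weak}
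\int(f-\sigma)uv\,d\mu=0,\qquad v\in E_j(C).
\end{equation}
We show that $u$ is very small near $\partial C$, using the hole-filling device of Widman \cite{Wid}. Let $q\in\partial C$, and let $D$ be the $N$-cell in $C$ that contains $q$. We measure distance from $q$ in the part of $\Gamma_{j-1}$ lying in $D$. The other two corners of $D$ are at distance $R=2^{j-1-N}$.

For $0\le r<R$, let $S_r$ be the union of the $(j-1)$-cells in $D$ that have a corner at distance at most $r$. Let $u_r\in E_j(C)$ agree with $u$ at the vertices of $D$ at distance at most $r$, and vanish on the rest of $V_{j-1}$. For $r\ge1$ we have $u_r=u$ on $S_{r-1}$ and $u_r=0$ outside $S_r$. By \eqref{normeq}, $\int u_r^2\,d\mu\le c\int u^2\,d\mu$ on each $(j-1)$-cell. Taking $v=u_r$ in \eqref{weak} and using $|f-\sigma|\le2M$, we get
\[
\delta\int_{S_{r-1}}u^2\,d\mu\le cM\int_{S_r\setminus S_{r-1}}u^2\,d\mu .
\]
So $\int_{S_{r-1}}u^2\,d\mu\le\theta\int_{S_r}u^2\,d\mu$, where $\theta<1$ depends only on $M$ and $\delta$. It follows that $\int_{S_0}u^2\,d\mu\le\theta^{R-1}$.

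Given $v\in E_j$, let $v'\in E_j(C)$ agree with $v$ on $V_{j-1}\cap(C\setminus\partial C)$. Within $C$, the function $v-v'$ is supported on the three cells $S_0$, one for each corner, and its $L^2(C)$ norm is at most $c\nm v_2$ by \eqref{normeq}. Hence \eqref{weak} gives
\[
\Bigl|\int(f-\sigma)uv\,d\mu\Bigr|=\Bigl|\int_C(f-\sigma)u(v-v')\,d\mu\Bigr|\le c\,\theta^{R/2}\nm v_2 .
\]
Thus $\sigma$ lies within $c\theta^{R/2}$ of an eigenvalue of $P_j[f]P_j$. Since $\theta^{R/2}=O(5^{-j})$, the lemma follows from \eqref{close}.
\end{proof}

By the min-max principle, increasing the potential increases every eigenvalue. On $\SG$ the converse holds along paths.

\begin{thm}\label{rigid}
Let $t\mapsto f_t$ be a $C^1$ map from an interval into $C(\SG)$, with derivative $\dot f_t$. Consider the functions $t\mapsto\nu_k^{(j)}(f_t)$ for $j\in J$ and $1\le k\le d_j$.

\textup{(a)} They are all nondecreasing if and only if $\dot f_t\ge0$ for all $t$.

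\textup{(b)} They are all Lipschitz with constant $K\ge0$ if and only if $\nm{\dot f_t}_\infty\le K$ for all $t$.

\noindent In particular, if the operators $-\Delta+[f_t]$ all have the same spectrum, then $f_t$ does not depend on $t$.
\end{thm}

\begin{proof}
Part (b) follows by applying (a) to $f_t+Kt$ and $f_{-t}+Kt$, and the last assertion is the case $K=0$. In (a), only the forward implication needs proof. If it fails, there are a cell $C$, a compact interval $T$ of positive length, and $\epsilon>0$ such that $\dot f_t\le-\epsilon$ on $C$ for $t\in T$.

We claim that, after shrinking $T$ independently of $j$, there is for each large $j$ a function $e_j$ on $T$ satisfying
\begin{gather}
e_j(t')\le e_j(t)-\epsilon(t'-t)\qquad\text{for }t<t',\label{falls}\\
\min_k\bigl|e_j(t)-\nu_k^{(j)}(f_t)\bigr|\le c\,5^{-j}\qquad\text{for }t\in T.\label{near}
\end{gather}

Suppose first that $f_t$ is constant on $C$ for every $t\in T$, and let $e_j(t)$ be this constant. It is an eigenvalue of $P_j[f_t]P_j$ because $E_j(C)\ne\{0\}$. So \eqref{near} follows from \eqref{close}, and \eqref{falls} is clear.

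Otherwise $f_{t_0}$ is nonconstant on $C$ for some $t_0\in T$. Since $C$ is connected, we can choose $y\in f_{t_0}(C)$ at distance $4\delta>0$ from the finite set $f_{t_0}(\partial C)$. Choose $N$, greater than the level of $C$, so that $f_{t_0}$ has oscillation at most $\delta$ on every $N$-cell. Shrink $T$ around $t_0$ so that $\nm{f_t-f_{t_0}}_\infty\le\delta/2$ on $T$. By Lemma~\ref{szego}, for each large $j$ there is an index $l$ with $|\sigma_l^{(j)}(f_{t_0};C)-y|\le\delta$. Put $e_j(t)=\sigma_l^{(j)}(f_t;C)$. The min-max principle gives \eqref{falls}, and also $|e_j(t)-y|\le3\delta/2$. On the $N$-cell at a corner $q$ of $C$ we have $|f_t-f_{t_0}(q)|\le3\delta/2$. Hence $f_t-e_j(t)$ has constant sign and modulus at least $\delta$ there, and Lemma~\ref{decouple} gives \eqref{near}. This proves the claim.

Let $j\in J$ be large. Since $\nu_k^{(j)}(f_t)$ is nondecreasing, \eqref{falls} shows that the set of $t\in T$ with $|e_j(t)-\nu_k^{(j)}(f_t)|\le c5^{-j}$ has diameter at most $2c\epsilon^{-1}5^{-j}$. By \eqref{near}, these $d_j$ sets cover $T$. So the length of $T$ is at most $c\epsilon^{-1}(3/5)^j$, which is impossible for large $j$.
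\end{proof}

\subsection{The case of finite-dimensional families}
Theorem~\ref{rigid} leads to a uniqueness theorem in which the exceptional set is small in measure. We use two facts about the zero set of a real-analytic function on an open subset of $\R^n$ \cite{BM, Lo}. It is a countable union of analytic submanifolds, and if it has a nonisolated point then it contains a nonconstant analytic arc. We also use the theorem of Bandt and Retta \cite{BR} that every homeomorphism of $\SG$ onto itself belongs to $D_3$.

\begin{thm}\label{finite}
Let $X$ be a finite-dimensional linear subspace of $C(\SG)$.

\textup{(a)} For every $f\in X$, the set $\{g\in X:g\sim f\}$ is finite.

\textup{(b)} If $X$ separates the points of $\SG$, then for Lebesgue almost every $f\in X$ this set is contained in $\{f\circ s:s\in D_3\}$.
\end{thm}

\begin{proof}
By Theorem~\ref{distribution}, $g\sim f$ implies $\nm g_\infty=\nm f_\infty$. We may therefore work in a ball $B=\{f\in X:\nm f_\infty<M\}$. Removing finitely many elements from $J$ only enlarges the equivalence classes, so we may assume that $\kappa\Lambda_j>4M$ for all $j\in J$. Then for $f\in B$ and $j\in J$,
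\[
p_{j,m}(f):=\sum_k\nu_k^{(j)}(f)^m=\trace\frac1{2\pi i}\oint(z-\Lambda_j)^m(z+\Delta-[f])^{-1}\,dz ,
\]
where the contour is $|z-\Lambda_j|=\kappa\Lambda_j/2$. The right side is bounded and holomorphic on the ball of radius $M$ in the complexification of $X$. With sufficiently small weights $w_{j,m}>0$, the function
\[
\sum_{j\in J}\sum_{m=1}^{d_j}w_{j,m}\bigl(p_{j,m}(f)-p_{j,m}(g)\bigr)^2
\]
is therefore real-analytic on $B\times B$. Its zero set is $Z=\{(f,g)\in B\times B:f\sim g\}$.

(a) For fixed $f\in B$, the set $\{g\in X:g\sim f\}$ is compact and is the zero set of a real-analytic function on $B$. If it were infinite it would contain a nonconstant analytic arc, contrary to Theorem~\ref{rigid}.

(b) Let $Z'$ be obtained from $Z$ by deleting the pairs with $g=f\circ s$ for some $s\in D_3$. It is relatively open in $Z$, so it is a countable union of analytic submanifolds. Suppose that its projection to the first factor has positive measure. By Sard's theorem the projection is a submersion at some point of one of these submanifolds. Hence there are an open ball $U\subset B$ and an analytic map $\Theta:U\to X$ whose graph lies in $Z'$.

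For $f\in U$ and $h\in X$, the paths $f+th$ and $\Theta(f+th)$ have the same clusters for $j\in J$. Applying Theorem~\ref{rigid}(b) to both paths, on intervals shrinking to $t=0$, gives
\[
\nm{\Theta'(f)h}_\infty=\nm h_\infty .
\]
The linear isometries of $(X,\nm\cdot_\infty)$ form a compact group, so they all preserve some inner product. For this inner product $\Theta$ is a local Euclidean isometry, and hence $\Theta(f)=Lf+f_0$ with $L$ linear and invertible. By Theorem~\ref{distribution}, the polynomial identities
\[
\int(Lf+f_0)^m\,d\mu=\int f^m\,d\mu,\qquad m\ge1,
\]
hold on $U$, and therefore on $X$. Taking $f=0$ and $m=2$ shows that $f_0=0$.

Let $\iota:\SG\to X^*$ be the evaluation map. It is a homeomorphism onto its image because $X$ separates points. The identities above show that the images of $\mu$ under $\iota$ and $L^*\iota$ have the same Fourier transform, and hence the same support. Thus $L^*\iota(\SG)=\iota(\SG)$, and $s=\iota^{-1}L^*\iota$ is a homeomorphism of $\SG$ onto itself with $Lf=f\circ s$ for all $f\in X$. By \cite{BR} we have $s\in D_3$, which contradicts the definition of $Z'$.
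\end{proof}

\begin{rem}
Harmonic functions separate the points of $\SG$ \cite{Ki93}. So Theorem~\ref{finite}(b) applies to the space of polynomials $\{f:\Delta^nf=0\}$ for any $n\ge1$, where no boundary condition is imposed, and to the space of piecewise harmonic splines of any fixed level.
\end{rem}

\begin{rem}
We do not know whether every potential on $\SG$ is spectrally determined. By Theorem~\ref{rigid}, a counterexample cannot be produced by a $C^1$ deformation of continuous potentials. Our proof of Theorem~\ref{generic} approximates by simple functions, and it does not give genericity in the H\"older or energy norms.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BR} C.~Bandt and T.~Retta, \emph{Topological spaces admitting a unique fractal structure}, Fund. Math. \textbf{141} (1992), 257--268.

\bibitem{BK} M.~T.~Barlow and J.~Kigami, \emph{Localized eigenfunctions of the Laplacian on p.c.f. self-similar sets}, J. London Math. Soc. (2) \textbf{56} (1997), 320--332.

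\bibitem{BM} E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem{Borg} G.~Borg, \emph{Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe}, Acta Math. \textbf{78} (1946), 1--96.

\bibitem{Br} J.~Br\"uning, \emph{On the compactness of isospectral potentials}, Comm. Partial Differential Equations \textbf{9} (1984), 687--698.

\bibitem{ERT} G.~Eskin, J.~Ralston and E.~Trubowitz, \emph{On isospectral periodic potentials in $\R^n$, I and II}, Comm. Pure Appl. Math. \textbf{37} (1984), 647--676 and 715--753.

\bibitem{FS} M.~Fukushima and T.~Shima, \emph{On a spectral analysis for the Sierpi\'nski gasket}, Potential Anal. \textbf{1} (1992), 1--35.

\bibitem{Gu78} V.~Guillemin, \emph{Some spectral results for the Laplace operator with potential on the $n$-sphere}, Adv. Math. \textbf{27} (1978), 273--286.

\bibitem{Gu81} V.~Guillemin, \emph{Spectral theory on $S^2$: some open questions}, Adv. Math. \textbf{42} (1981), 283--298.

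\bibitem{GK} V.~Guillemin and D.~Kazhdan, \emph{Some inverse spectral results for negatively curved $2$-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{GUW} V.~Guillemin, A.~Uribe and Z.~Wang, \emph{Band invariants for perturbations of the harmonic oscillator}, J. Funct. Anal. \textbf{263} (2012), 1435--1467.

\bibitem{HKMP} A.~M.~Hinz, S.~Klav\v{z}ar, U.~Milutinovi\'c and C.~Petr, \emph{The Tower of Hanoi -- Myths and Maths}, Birkh\"auser, Basel, 2013.

\bibitem{IOR} M.~Ionescu, K.~A.~Okoudjou and L.~G.~Rogers, \emph{Some spectral properties of pseudo-differential operators on the Sierpi\'nski gasket}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2183--2198.

\bibitem{Ki93} J.~Kigami, \emph{Harmonic metric and Dirichlet form on the Sierpi\'nski gasket}, in: Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals, Pitman Res. Notes Math. Ser. \textbf{283}, Longman, 1993, 201--218.

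\bibitem{Ki01} J.~Kigami, \emph{Analysis on Fractals}, Cambridge University Press, 2001.

\bibitem{Lo} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, lecture notes, IH\'ES, 1965.

\bibitem{ORS} K.~A.~Okoudjou, L.~G.~Rogers and R.~S.~Strichartz, \emph{Szeg\"o limit theorems on the Sierpi\'nski gasket}, J. Fourier Anal. Appl. \textbf{16} (2010), 434--447.

\bibitem{OS} K.~A.~Okoudjou and R.~S.~Strichartz, \emph{Asymptotics of eigenvalue clusters for Schr\"odinger operators on the Sierpi\'nski gasket}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2453--2459.

\bibitem{PT} J.~P\"oschel and E.~Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.

\bibitem{Str} R.~S.~Strichartz, \emph{Differential Equations on Fractals: A Tutorial}, Princeton University Press, 2006.

\bibitem{Vi} A.~Visintin, \emph{Strong convergence results related to strict convexity}, Comm. Partial Differential Equations \textbf{9} (1984), 439--466.

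\bibitem{Wei} Q.~Wei, \emph{Generic spectral determination of semiclassical Schr\"odinger operators with $\mathbb Z_2$-symmetry}, arXiv:2608.11111.

\bibitem{We} A.~Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. \textbf{44} (1977), 883--892.

\bibitem{Wid} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{Wi} H.~Widom, \emph{Eigenvalue distribution theorems for certain homogeneous spaces}, J. Funct. Anal. \textbf{32} (1979), 139--147.

\end{thebibliography}

\end{document}
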